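\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}

\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Quot}{\operatorname{Quot}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\calV}{\mathcal V}
\newcommand{\bbZ}{\mathbb Z}
\renewcommand{\phi}{\varphi}

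\begin{document}

\title{Hilbert Sets over Quotient Fields of Local Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the quotient field of a complete Noetherian local domain of dimension at least two. We prove that every family of fewer than $|K|$ Hilbert sets of $K$ has non-empty intersection. This bound is optimal. It follows that $K$ is fully Hilbertian, which Bary-Soroker and Paran proved for the maximal purely inseparable extension of $K$ and left open for $K$. For an arbitrary Noetherian local domain of dimension at least two we give a sufficient condition for full Hilbertianity, and show that it is necessary in the Henselian case. We also construct a Hilbertian field that is not fully Hilbertian although its maximal purely inseparable extension is.
\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a field and $f\in K[X,Y]$ an irreducible polynomial, separable in $Y$. The \textbf{Hilbert set} $H(f)$ consists of the $a\in K$ at which $f(a,Y)$ stays irreducible, and $K$ is Hilbertian when all these sets are infinite. Over an uncountable field one can ask for much more than infinitely many good specializations. Bary-Soroker and Paran \cite{BP} introduced for this purpose the class of \textbf{fully Hilbertian} fields. By \cite[Theorem~1.1]{BP}, these are the fields $K$ such that, whenever $f$ is absolutely irreducible, there are $|K|$ elements $a\in H(f)$ and roots $b_a$ of $f(a,Y)$ for which the fields $K(b_a)$ are linearly disjoint over $K$. For countable fields the two notions agree.

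A basic source of uncountable Hilbertian fields is Weissauer's theorem \cite{Weissauer}, \cite[Theorem~15.4.6]{FJ}: the quotient field of a Krull domain of dimension at least $2$ is Hilbertian. It applies to Noetherian domains too, because their normalizations are Krull domains by the Mori--Nagata theorem. In this paper we study how far its conclusion can be strengthened.

\subsection{Complete local domains}
Let $K$ be the quotient field of a complete Noetherian local domain of dimension at least $2$. Following work of Harbater and Stevenson \cite{HS} on $k((x,y))$, Pop \cite{Pop} and Paran \cite{Paran} showed that $\Gal(K)$ is semi-free of rank $|K|$; see also \cite[Chapter~12]{JardenAP}. Bary-Soroker and Paran proved the stronger statement that the maximal purely inseparable extension $K_{ins}$ is fully Hilbertian \cite[Theorem~1.7]{BP}. They left open whether $K$ itself is, and we are not aware of a later answer. Our main result gives a positive answer, and more.

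\begin{theorem}\label{IT:complete}
Let $K$ be the quotient field of a complete Noetherian local domain of dimension at least $2$. Then the intersection of any family of fewer than $|K|$ Hilbert sets of $K$ has cardinality $|K|$. In particular, $K$ is fully Hilbertian.
\end{theorem}

The bound cannot be improved, since $H(Y^2+Y+X-c)$ omits $c$ for each $c\in K$. The first assertion is strictly stronger than full Hilbertianity (Example~\ref{exa:Z}), so the theorem goes beyond \cite{BP} in characteristic $0$ as well. For rational function fields over uncountable fields the analogous assertion is implicit in the proof of \cite[Theorem~3.1]{BP}. One consequence is that infinite extensions can be specialized.

\begin{corollary}\label{IC:infinite}
Let $K$ be as in Theorem~\ref{IT:complete}.
\begin{enumerate}
\item If a Galois extension $F/K(t)$ has fewer than $|K|$ finite subextensions, then for $|K|$ elements $a\in K$ the prime $(t-a)$ is unramified in $F$ and has decomposition group $\Gal(F/K(t))$.
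\item If a subfield $K_0$ is separably closed in $K$ and $|K_0|<|K|$, then $K$ contains a purely transcendental extension of $K_0$ of transcendence degree $|K|$ that is separably closed in $K$.
\end{enumerate}
\end{corollary}

The proof of Theorem~\ref{IT:complete} does not use Weissauer's theorem. We reduce to a power series ring, and specialize at a quotient $h/g$ of two elements of its maximal ideal. For a suitable choice, any algebraic function that takes a rational value at $h/g$ has, in homogeneous coordinates, a Taylor expansion around $(h,g)$ with integral coefficients. By completeness we may move the center of the expansion to the origin. There homogeneity forces the function to be a polynomial. This last step is in the spirit of the results of Hironaka and Matsumura on formal rational functions \cite{HM}.

\subsection{Noetherian local domains}
Let $R$ be a Noetherian domain with quotient field $K$. Let $\calV$ be the set of discrete valuations of $K$ attached to the height one primes of the normalization of $R$. We call $v\in\calV$ a \textbf{prime divisor} of a polynomial $g\in K[X]$ if $v(g(a))>0$ for some $a\in K$ with $v(a)\geq0$.

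\begin{theorem}\label{IT:criterion}
Let $R$ be a Noetherian local domain of dimension at least $2$ with quotient field $K$. If every non-constant polynomial in $K[X]$ has $|K|$ prime divisors, then $K$ is fully Hilbertian. If $R$ is Henselian, the converse holds.
\end{theorem}

We do not assume that $R$ is excellent. The same condition, imposed only on separable polynomials, is essentially the hypothesis under which \cite[Proposition~7.4]{BP} shows that $K_{ins}$ is fully Hilbertian; it also appears in \cite{Pop}. So the new parts of Theorem~\ref{IT:criterion} are the sufficiency in positive characteristic and the necessity.

\begin{corollary}\label{IC:adic}
The quotient field of a Noetherian domain $R$ is fully Hilbertian in each of the following cases.
\begin{enumerate}
\item $\dim R\geq2$ and $R$ is complete with respect to a non-zero ideal.
\item $R$ has a prime ideal $\fp$ of height at least $2$ with $|R/\fp|=|R|$.
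\end{enumerate}
\end{corollary}

For instance, (a) covers $\Lambda[[x]]$ for every Noetherian domain $\Lambda$ that is not a field.

\subsection{Purely inseparable descent}
These results suggest two general statements. One is that Weissauer's theorem for Noetherian domains holds with ``fully Hilbertian'' in place of ``Hilbertian''. The other is that, for Hilbertian $K$, full Hilbertianity descends from $K_{ins}$ to $K$, just as it ascends by \cite[Theorem~1.3]{BP}. Both are false.

\begin{theorem}\label{IT:example}
In every characteristic there is a Henselian regular local ring of dimension $2$ whose quotient field $K$ is Hilbertian but not fully Hilbertian. In positive characteristic the ring can be chosen so that $K_{ins}$ is fully Hilbertian.
\end{theorem}

\section{Hilbert sets and thin sets}

We write $K_s$ and $\tilde K$ for the separable and algebraic closures of a field $K$, and $k(\fp)$ for the residue field at a prime ideal $\fp$. The word ``unramified'' includes separability of the residue field extension. When an uncountable field $K$ is under discussion, a set is \textbf{small} if its cardinality is less than $|K|$. The union of a small family of finite sets is small.

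\begin{definition}
A \textbf{covering polynomial} is an irreducible $f\in K[t,W]$ that is monic, separable, and of degree at least $2$ in $W$. We denote by $Z(f)$ the set of $a\in K$ such that $f(a,W)$ has a root in $K$. A subset of $K$ is \textbf{thin} if, up to a finite set, it is covered by finitely many sets $Z(f)$.
\end{definition}

The next lemma is standard.

\begin{lemma}\label{lem:thin}
\begin{enumerate}
\item The complement of a Hilbert set is thin.
\item If $L/K$ is finite and $Z$ is thin in $L$, then $Z\cap K$ is thin in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $w_1,\dots,w_n$ be the roots of $f(t,W)$. For each non-empty proper subset $J$ of $\{1,\dots,n\}$, some coefficient of $\prod_{j\in J}(W-w_j)$ lies outside $K(t)$. Its product with a suitable non-zero element of $K[t]$ is a root of a covering polynomial $f_J$. With finitely many exceptions, if $f(a,W)$ is reducible, then $a\in Z(f_J)$ for some $J$.

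(b) The separable case follows from (a) and \cite[Corollary~12.2.3]{FJ}, by which a Hilbert set of $L$ contains a cofinite subset of a finite intersection of Hilbert sets of $K$. So assume $L^q\subseteq K$, with $q$ a power of the characteristic. Let $f=\sum c_j(t)W^j$ be a covering polynomial over $L$ with root $w$. Then $w^q$ is a root of $f_1=\sum c_j(t)^qW^j\in K[t,W]$, and $L(t,w^q)=L(t,w)$. Hence $f_1$ is a covering polynomial over $K$, and $Z(f)\cap K\subseteq Z(f_1)$.
\end{proof}

\begin{lemma}\label{lem:full}
Let $K$ be uncountable. Suppose that for every absolutely irreducible $f\in K[X,Y]$, separable of degree $n\geq 2$ in $Y$, and every Galois extension $N/K$ generated by a small set, there is $a\in K$ such that $f(a,Y)$ is separable of degree $n$ and irreducible over $N$. Then $K$ is fully Hilbertian.
\end{lemma}

\begin{proof}
Take a maximal family of specializations for which the fields $K(b_a)$ are separable of degree $n$ and linearly disjoint over $K$. If it were small, the hypothesis applied to the Galois closure of their compositum would enlarge it.
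\end{proof}

\section{Ramification and derivations}\label{sec:der}

The result of this section is used in the proofs of both Theorem~\ref{IT:complete} and Theorem~\ref{IT:criterion}. It says that if a point $a$ of the line lifts to a cover, and the lift meets the non-\'etale locus modulo a prime, then $a$ and its derivative satisfy a condition of codimension two modulo that prime. No assumption is made on wild ramification or on the separability of branch points.

Let $A$ be a complete Noetherian local normal domain, $E=\Quot(A)$, and $D\colon A\to A$ a derivation. For a height one prime $\fp$ of $A$, let $O_\fp$ be a strict Henselization of $A_\fp$, that is, the valuation ring of the inertia field of an extension of $\fp$ to $E_s$. Its maximal ideal is $\fp O_\fp$ and its residue field is $k(\fp)_s$. Since it is a limit of \'etale $A_\fp$-algebras, $D$ extends uniquely to it.

\begin{proposition}\label{prop:der}
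Let $F/E(T)$ be a finite separable extension and $B$ the integral closure of $A[T]$ in $F$. There is an ideal $\fa$ of $A[T,U]$ with the following properties.
\begin{enumerate}
\item Let $\fp$ be a height one prime of $A$, let $\sigma\colon B\to O_\fp$ be an $A$-homomorphism, and put $a=\sigma(T)$. If $P(a,Da)\notin\fp O_\fp$ for some $P\in\fa$, then $B$ is \'etale over $A[T]$ at $\eta=\sigma^{-1}(\fp O_\fp)$.
\item Both $\fa\cap A[T]$ and $\fa\cap A[U]$ are non-zero.
\item For each height one prime $\fp$ of $A$, some element of $\fa$ is non-zero modulo $\fp$. If $\chr k(\fp)=0$, it can be taken in $A[T]$.
\end{enumerate}
\end{proposition}

\begin{proof}
The ring $B$ is finite over $A[T]$, hence excellent. So its singular locus is closed, and by normality it has codimension at least $2$. The ramification locus, which is the support of $\Omega_{B/A[T]}$, is a proper closed subset. Let $\fb$ be the intersection of those generic points of these two loci that have height at least $2$.

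Call a height one prime $\fq$ in the ramification locus \emph{critical} if $dT=0$ in $\Omega_{B/A}\otimes k(\fq)$. There are finitely many critical primes. For each of them there are $s_\fq\in B\smallsetminus\fq$, $\beta_j\in B$, and $\alpha_j\in A$ with
\begin{equation}\label{eq:dT}
s_\fq\,dT-\sum_j\beta_j\,d\alpha_j\in\fq\,\Omega_{B/\bbZ}.
\end{equation}
Put $b_\fq=\sum_j\beta_jD\alpha_j$, and define
\[
\fc=\fb B[U]\cap\bigcap_{\fq\text{ critical}}(\fq,\ s_\fq U-b_\fq)\subseteq B[U],
\qquad \fa=\fc\cap A[T,U].
\]

(a) Suppose that $B$ is not \'etale at $\eta$. Extend $\sigma$ to $B[U]$ by $U\mapsto Da$. We show that $\sigma(\fc)\subseteq\fp O_\fp$. This is clear if $\eta\supseteq\fb$, so assume otherwise. Then $B_\eta$ is regular, and hence flat over the regular ring $A_\fp[T]$ \cite[Theorem~23.1]{Matsumura}. So $\eta$ lies in the ramification locus, and contains a height one prime $\fq$ of that locus.

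Let $\pi$ be a uniformizer of $A_\fp$. Since $\sigma$ maps $\eta^2B_\eta$ into $\pi^2O_\fp$, we have $\pi\notin\eta^2B_\eta$. Also $\dim B_\eta\leq2$, so the maximal ideal of $B_\eta/\pi B_\eta$ is principal. The field $k(\eta)\subseteq k(\fp)_s$ is separable algebraic over $k(\fp)$. Therefore $\Omega_{B/A}\otimes k(\eta)$ has dimension at most $1$, and by Nakayama's lemma so does $\Omega_{B/A}\otimes k(\fq)$. The quotient of the latter space by $dT$ is $\Omega_{B/A[T]}\otimes k(\fq)\neq0$. Hence $\fq$ is critical. Applying the derivation $D\circ\sigma\colon B\to O_\fp$ to \eqref{eq:dT} gives
\[
\sigma(s_\fq)Da-\sigma(b_\fq)\in\sigma(\fq)O_\fp\subseteq\fp O_\fp .
\]
Thus $\sigma$ maps $(\fq,s_\fq U-b_\fq)$ into $\fp O_\fp$, as required.

(b) Every prime of $B[U]$ containing $\fc$ has height at least $2$. By lying over and incomparability, the same holds for the primes of $A[T,U]$ containing $\fa$. Hence $E[T,U]/\fa E[T,U]$ has finite dimension over $E$, and (b) follows by clearing denominators.

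(c) The first assertion holds because $\fp A[T,U]$ has height one. Suppose $\chr k(\fp)=0$, and let $\fq$ be a prime of $B$ over $\fp A[T]$. It has height one, and $T\in k(\fq)$ is transcendental over $k(\fp)$. So $dT\neq0$ in $\Omega_{k(\fq)/k(\fp)}$, and $\fq$ is not critical. Thus no such $\fq$ contains the intersection $\fb'$ of $\fb$ with the critical primes. By lying over, the subset $\fb'\cap A[T]$ of $\fa$ is not contained in $\fp A[T]$.
\end{proof}

\section{Complete local domains}

Let $V$ be a complete discrete valuation ring with uniformizer $x$ and residue field $k$. Put
\[
A=V[[y_1,\dots,y_r]],\quad r\geq1,\qquad y=y_1,\qquad D=\partial/\partial y,\qquad E=\Quot(A).
\]
The ring $A$ is factorial; let $\fm$ be its maximal ideal. Each of $xV$, $k[[y]]$, and $E$ has the uncountable cardinality $\kappa=|k|^{\aleph_0}$. If $\fp\neq(x)$ is a height one prime, then $V\cap\fp=0$, so $V$ embeds in $k(\fp)$. The elements $y-\nu$ with $\nu\in xV$ generate $\kappa$ distinct height one primes, all different from $(x)$.

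\subsection{The choice of a specialization}

\begin{lemma}\label{lem:choice}
Let $(\fa_i)_{i\in I}$ be a small family of ideals of $A[T,U]$ that satisfy (b) and (c) of Proposition~\ref{prop:der}. Let $h=y-\nu$ with $\nu\in xV$. Then there are $\kappa$ elements $a=g/h$, with $g\in\fm\smallsetminus(h)$, having the following property: for each $i$ and each height one prime $\fp\neq(h)$ there is $P\in\fa_i$ with $P(a,Da)\in A_\fp^\times$.
\end{lemma}

\begin{proof}
We take
\[
a=\frac xh+\psi+\mu y+\lambda,\qquad \psi\in A,\quad \mu,\lambda\in xV,
\]
and choose $\psi$, $\mu$, $\lambda$ in this order. The element $g=ha$ lies in $\fm$ and is congruent to $x$ modulo $h$. The derivative
\[
u=Da=-x/h^2+D\psi+\mu
\]
does not depend on $\lambda$.

\smallskip\noindent\textsc{Choice of $\psi$.}
For each $i$ take $P_i\in\fa_i$ whose reduction $\bar P_i$ modulo $x$ is non-zero. If $\chr k=0$, take $P_i\in A[T]$, and choose $\bar\psi\in k[[y]]$ that is a root of no $\bar P_i$. If $\chr k=p>0$, first choose $\beta\in k[[y^p]]$ with $\bar P_i(T,\beta)\neq0$ for all $i$. Then choose $\alpha\in k[[y^p]]$ with $\bar P_i(\alpha+\beta y,\beta)\neq0$ for all $i$, and put $\bar\psi=\alpha+\beta y$. Each choice has to avoid only a small set. Let $\psi\in A$ lift $\bar\psi$. Since $(a,Da)\equiv(\psi,D\psi)$ modulo $xA_{(x)}$, the required property holds at $\fp=(x)$ for all $\mu$ and $\lambda$.

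\smallskip\noindent\textsc{Choice of $\mu$.}
Fix non-zero $Q_i\in\fa_i\cap A[U]$. We require for each $i$ that $Q_i(u)\neq0$ and that
\begin{equation}\label{eq:mu}
\text{for each }\fp\neq(x),(h)\text{ there is }P\in\fa_i\text{ with }P(T,u)\neq0\text{ in }k(\fp)[T].
\end{equation}
A non-zero element of $\fa_i\cap A[T]$ serves in \eqref{eq:mu} for all but finitely many $\fp$, whatever $u$ is. For each remaining $\fp$ take $P\in\fa_i$ non-zero modulo $\fp$. As $V$ embeds in $k(\fp)$, this $P$ serves for all but finitely many $\mu$. So each $i$ excludes finitely many $\mu$, and a suitable $\mu$ exists.

\smallskip\noindent\textsc{Choice of $\lambda$.}
Fix $i$. The element $Q_i(Da)=Q_i(u)$ is a unit at all primes outside a finite set that does not depend on $\lambda$. For each $\fp\neq(x),(h)$ in that set take $P$ as in \eqref{eq:mu}. Then $P(a,u)\in A_\fp^\times$ for all but finitely many $\lambda$. So the whole family excludes a small set of $\lambda$, and $\kappa$ choices remain.
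\end{proof}

\subsection{Expansions of algebraic functions}

\begin{proposition}\label{prop:expansion}
Let $f=W^n+\sum_{j=1}^nc_j(t)W^{n-j}\in A[t,W]$ be a covering polynomial over $E$, with discriminant $\Delta(t)$ and root $w$. Put $T=1/t$, and let $\fa$ be the ideal given by Proposition~\ref{prop:der} for the extension $F=E(t,w)$ of $E(T)$. Let $g,h\in\fm$, where $h$ is a prime element not dividing $g\Delta(0)$, and put $a=g/h$. Assume that for each height one prime $\fp\neq(h)$ there is $P\in\fa$ with $P(a,Da)\in A_\fp^\times$. Then $f(h/g,W)$ has no root in $E$.
\end{proposition}

\begin{proof}
Put $\tau=h/g$ and suppose that $f(\tau,b)=0$ with $b\in E$. We have $\tau\in hA_{(h)}$, so $b\in A_{(h)}$ and $\Delta(\tau)\in A_{(h)}^\times$. By Hensel's lemma, $f(t,W)$ has a root in $A_{(h)}[[t-\tau]]$. This gives an $E(t)$-embedding $\iota\colon F\to E((t-\tau))$ with
\begin{equation}\label{eq:at-h}
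\iota(w)\in A_{(h)}[[t-\tau]].
\end{equation}

Let $B$ be the integral closure of $A[T]$ in $F$. Then $\iota(B)\subseteq E[[t-\tau]]=E[[T-a]]$. Taking constant terms gives an $A$-homomorphism $\sigma\colon B\to E$ with $\sigma(T)=a$.

Let $\fp\neq(h)$ have height one. Then $a\in A_\fp$, so $\sigma(B)\subseteq A_\fp$. By Proposition~\ref{prop:der}(a), there is $s\in B$ with $\sigma(s)\in A_\fp^\times$ such that $B[1/s]$ is \'etale over $A[T]$. Hence $\sigma$ lifts to an $A[T]$-homomorphism $B[1/s]\to A_\fp[[T-a]]$. A lift of $\sigma$ to $E[[T-a]]$ is unique, again by \'etaleness, so this homomorphism is $\iota$. Fix $d\geq1$ with $d\geq\deg c_j$ for all $j$. Then $T^dw\in B$, and therefore
\begin{equation}\label{eq:at-p}
\iota(T^dw)\in A_\fp[[T-a]]\qquad\text{for all }\fp\neq(h).
\end{equation}

Now let $\xi,\zeta$ be variables and put $X=h+\xi$, $Y=g+\zeta$. The substitution $t=X/Y$ maps $E[[t-\tau]]$ into $E[[\xi,\zeta]]$. Consider the element
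\[
\omega=Y^d\iota(w)=X^d\iota(T^dw)\in E[[\xi,\zeta]].
\]
Since $g\in A_{(h)}^\times$, the first expression and \eqref{eq:at-h} show that the coefficients of $\omega$ lie in $A_{(h)}$. For $\fp\neq(h)$ we have $h\in A_\fp^\times$, and the second expression and \eqref{eq:at-p} show that they lie in $A_\fp$. Hence $\omega\in A[[\xi,\zeta]]$. It is a root of
\[
f^*(X,Y,W)=W^n+\sum_{j=1}^nY^{dj}c_j(X/Y)\,W^{n-j},
\]
in which the coefficient of $W^{n-j}$ is a form of degree $dj$ in $A[X,Y]$.

Since $A$ is complete and $g,h\in\fm$, the substitution $\xi\mapsto X-h$, $\zeta\mapsto Y-g$ defines a homomorphism $A[[\xi,\zeta]]\to A[[X,Y]]$ that fixes $A[X,Y]$. So $f^*$ has a root $\omega'\in A[[X,Y]]$. If $\omega'$ had order $e<d$ in $X,Y$, then $(\omega')^n$ would have order $ne$ and all other terms of $f^*(X,Y,\omega')$ would have larger order, which is impossible. So $\omega'$ has order at least $d$. Comparing terms of degree $dn$, we see that its homogeneous component $\omega'_d$ of degree $d$ is a root of $f^*$. Then $\omega'_d(t,1)\in A[t]$ is a root of $f$. This contradicts the irreducibility of $f$, as $n\geq2$.
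\end{proof}

\subsection{Intersections of Hilbert sets}

\begin{proposition}\label{prop:cover}
The union of a small family of thin subsets of $E$ omits $\kappa$ elements of $E$.
\end{proposition}

\begin{proof}
It suffices to treat a small family of sets $Z(f_i)$, with $f_i$ covering polynomials. After rescaling $W$ in each $f_i$, we have $f_i\in A[t,W]$. Choose $c\in A$ that is a root of none of the discriminants $\Delta_i$. Replacing $t$ by $t+c$, we may assume $\Delta_i(0)\neq0$ for all $i$. The primes that divide some $\Delta_i(0)$ form a small set, so there is $h=y-\nu$ with $\nu\in xV$ that divides no $\Delta_i(0)$. Let $\fa_i$ be the ideal attached to $f_i$ in Proposition~\ref{prop:expansion}. For each of the $\kappa$ elements $a$ given by Lemma~\ref{lem:choice}, that proposition shows that $1/a$ lies in no $Z(f_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{IT:complete}]
By Cohen's structure theorem the given domain is finite over a ring $A$ as above, where $V=k[[x]]$ in equal characteristic and $V$ is a Cohen ring in mixed characteristic. Thus $K/E$ is finite and $|K|=\kappa$. By Lemma~\ref{lem:thin}(b) and Proposition~\ref{prop:cover}, a small union of thin subsets of $K$ omits $|K|$ elements. The first assertion now follows from Lemma~\ref{lem:thin}(a).

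Let $f$ and $N$ be as in Lemma~\ref{lem:full}. The finite subextensions $L$ of $N/K$ form a small set. For each of them, the $a\in K$ such that $f(a,Y)$ is not irreducible over $L$ form a thin subset of $K$, by Lemma~\ref{lem:thin}. So $f(a,Y)$ is irreducible over $N$ for $|K|$ elements $a$. Almost all of these preserve degree and separability, and Lemma~\ref{lem:full} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{IC:infinite}]
(a) For each finite Galois subextension of $F/K(t)$ choose a monic defining polynomial over $K[t]$. Take any $a$ that lies in all the corresponding Hilbert sets and is a root of none of the discriminants.

(b) An irreducible $f\in K_0[t,W]$ that is monic and separable in $W$ stays irreducible over $K$, because $K_0(t)$ is separably closed in $K(t)$. These $f$ form a small set, so there is $a\in\bigcap_fH(f)$ transcendental over $K_0$. Let $z\in K$ be separable algebraic over $K_0(a)$. After multiplying $z$ by a non-zero element of $K_0[a]$, its minimal polynomial is $f(a,W)$ for one of these $f$. This polynomial is irreducible over $K$ and has a root there, so $z\in K_0(a)$. Thus $K_0(a)$ is again small and separably closed in $K$. Repeat this step $|K|$ times, taking unions at limit ordinals.
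\end{proof}

\begin{remark}
Theorem~\ref{IT:complete} also holds for $K=\Quot(\Lambda[[x,y_1,\dots,y_r]])$, where $r\geq1$ and $\Lambda$ is an arbitrary domain. Indeed, take $k=\Quot(\Lambda)$ and $V=k[[x]]$, so that $K\subseteq E$ and $|K|=\kappa$. If a covering polynomial $f$ over $K$ is not absolutely irreducible, then $Z(f)$ is finite. The others remain covering polynomials over $E$. In the proofs above, $c,\nu,\psi,\mu,\lambda$ can all be chosen with coefficients in $\Lambda$, since each choice only avoids a small set. The resulting specializations lie in $K$.
\end{remark}

\section{Noetherian local domains}

In this section $(R,\fm)$ is a Noetherian local domain of dimension at least $2$, with residue field $k$, quotient field $K$, and normalization $\bar R$. Recall that $\bar R$ is a Krull domain and that $K$ is Hilbertian. Each element of $K^\times$ is a unit at almost all $v\in\calV$, so almost all $v\in\calV$ are unramified in a given finite separable extension.

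\subsection{Prime divisors of polynomials}
Constructions similar to the following one produce totally split primes in \cite{Pop} and \cite{Paran}.

\begin{lemma}\label{lem:count}
Let $0\neq s\in\fm$. Let $\Theta\subseteq R$ be an infinite set in which the difference of any two distinct elements has the form $\varepsilon s^i$, with $\varepsilon\in R^\times$ and $i\geq0$. Then every non-constant $g\in K[X]$ has at least $|\Theta|$ prime divisors. In particular, it has at least $\max(\aleph_0,|k|)$ prime divisors.
\end{lemma}

\begin{proof}
Multiplying $g$ by a constant affects finitely many prime divisors, so assume $g\in R[X]$. Let $n$ be its degree and $c$ its leading coefficient, and put $d=c^2s$. The polynomial $g_1(X)=c^{-1}d^ng(X/d)$ is monic, and $g_1\equiv X^n \pmod{csR[X]}$.

Let $\mathfrak M$ be a prime of $\bar R$ over $\fm$ of height at least $2$. By prime avoidance, there is $u\in\mathfrak M$ that is a unit at all $v\in\calV$ with $v(d)>0$. For $\theta\in\Theta$, the element $g_1(u+d\theta)$ lies in $\mathfrak M$ and is a unit at these $v$. So it has positive value at some $v_\theta\in\calV$ with $v_\theta(d)=0$, and $v_\theta$ is a prime divisor of $g$. Modulo a valuation $v$ with $v(d)=0$ the elements $u+d\theta$ are pairwise distinct. Hence the fibers of $\theta\mapsto v_\theta$ have at most $n$ elements.

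For the last assertion take for $\Theta$ the powers of $s$ or, if $k$ is infinite, a set of representatives of $k$.
\end{proof}

We shall use \cite[Proposition~7.4]{BP}. It states that $K_{ins}$ is fully Hilbertian if $K$ is Hilbertian and carries a family of discrete valuations, trivial on the prime field, such that each non-zero element is a unit at almost all of them and $|K|$ of them split totally in any given finite separable extension. In our terms it gives the following.

\begin{lemma}\label{lem:BP}
If $K$ is uncountable and every irreducible separable polynomial in $K[X]$ has $|K|$ prime divisors, then $K_{ins}$ is fully Hilbertian.
\end{lemma}

\begin{proof}
Only countably many $v\in\calV$ are non-trivial on the prime field. If $K[X]/(g)$ is a Galois extension of $K$, then by Hensel's lemma almost all prime divisors of $g$ split totally in it.
\end{proof}

\subsection{Specialization of inertia groups}
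Let $F/K(T)$ be a finite Galois extension with group $G$, and let $a\in K$ not be a branch point. Extend $T\mapsto a$ to a $K$-homomorphism $\sigma$ from the integral closure of $K[T]$ in $F$ to $K_s$. The rule $\tau\circ\sigma=\sigma\circ\phi_a(\tau)$ defines a homomorphism $\phi_a\colon\Gal(K)\to G$, and another choice of $\sigma$ conjugates it. We recall three standard facts.

\begin{enumerate}
\item[(F1)] The inertia groups of $F/K(T)$ do not change under an arbitrary extension of the constant field. By Hurwitz's formula, they generate the subgroup $G_0=\Gal(F\tilde K/\tilde K(T))$ of $G$.
\item[(F2)] For $v\in\calV$, the restriction of $\phi_a$ to a decomposition group of $v$ is, up to conjugacy, $v$-adically locally constant in $a$. This is Krasner's lemma.
\item[(F3)] A Hilbert set of a Hilbertian field is dense with respect to any finite set of inequivalent discrete valuations simultaneously \cite[Proposition~19.8]{Jarden1991}.
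\end{enumerate}

In the next proof we vary $a$ by $p$-th powers, so that its derivative stays fixed. This device is familiar from Poonen's work on squarefree values of polynomials \cite{Poonen}.

\begin{proposition}\label{prop:inertia}
Assume that $\chr K=p>0$ and that every non-constant polynomial has $|K|$ prime divisors. Let $g\in K[T]$ be monic and irreducible. Then for $|K|$ valuations $v\in\calV$ there is $a\in K$, not a branch point, such that the image under $\phi_a$ of an inertia group of $v$ contains an inertia group of $F/K(T)$ over $g$.
\end{proposition}

\begin{proof}
\textsc{Passage to the completion.}
Let $\fn_1,\dots,\fn_m$ be the minimal primes of the completion $\hat R$, and let $A_j$ be the normalization of $\hat R/\fn_j$. It is a complete Noetherian local normal domain. By flatness $\fn_j\cap R=0$, so $E_j=\Quot(A_j)$ contains $K$.

An element of $K$ that lies in every $A_j$ is integral over $\hat R$, hence over $R$ by faithful flatness. Thus $\bar R=\bigcap_j(K\cap A_j)$. Every defining family of a Krull domain contains all its localizations at height one primes \cite[Theorem~12.3]{Matsumura}. Therefore each $v\in\calV$ is induced by a height one prime of some $A_j$.

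\smallskip\noindent\textsc{Derivations.}
By Cohen's theorem $A_j$ is finite over a ring $k'[[z_1,\dots,z_d]]$ with $d\geq1$, and hence over $A'=k'[[z_1^p,\dots,z_d^p]]$. The finite extension $E_j/\Quot(A')$ is not separable, so it has a non-zero derivation. A non-zero multiple $D_j$ of this derivation maps $A_j$ into itself. Moreover $D_j$ does not vanish on $K$. Otherwise, since $\hat R=R+\fm^{i+1}\hat R$ for all $i$, it would map $\hat R/\fn_j$ into $\bigcap_i\fm^iA_j=0$, and so would vanish on $E_j$.

Let $F_j$ be a compositum of $F$ and $E_j(T)$ over $K(T)$, and view $G_j=\Gal(F_j/E_j(T))$ as a subgroup of $G$. For each subgroup $J\leq G_j$ apply Proposition~\ref{prop:der} to $A_j$, $D_j$, and the fixed field $F_j^J$. By part (b) there is a non-zero $Q_j\in A_j[U]$ that lies in all the resulting ideals.

The set of $\theta\in K$ with $Q_j(D_j\theta)=0$ is a finite union of cosets of the proper $K^p$-subspace $K\cap\ker D_j$. Since $K^p$ is infinite, finitely many such cosets do not cover $K$. Fix $\theta\in K$ with $Q_j(D_j\theta)\neq0$ for all $j$.

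\smallskip\noindent\textsc{Conclusion.}
Let $v$ be one of the $|K|$ prime divisors of $g(X^p+\theta)$, and let $\fp$ be a height one prime of some $A_j$ that induces it. Write $A=A_j$. Discarding finitely many $v$, we may assume that $\theta$ and the coefficients of $g$ are $v$-integral and that $Q_j(D_j\theta)\in A_\fp^\times$. Choose a $v$-integral $b\in K$ such that $a=b^p+\theta$ satisfies $v(g(a))>0$. Moving $b$ within its residue class, we may assume that $a$ is not a branch point. Note that $D_ja=D_j\theta$.

Let $B$ be the integral closure of $A[T]$ in $F_j$, and extend $T\mapsto a$ to an $A$-homomorphism $\sigma\colon B\to(E_j)_s$. It defines a homomorphism $\Gal(E_j)\to G_j$, which is the composite of the restriction map to $\Gal(K)$ with $\phi_a$. Let $J$ be the image of an inertia group of $\fp$. Then $J$ is contained in the image under $\phi_a$ of an inertia group of $v$. So by (F1) it suffices to show that $J$ contains an inertia group of $F_j/E_j(T)$ over a factor of $g$.

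The elements of $\sigma(B^J)$ lie in the inertia field of $\fp$ and are integral over $A_\fp$. So $\sigma(B^J)\subseteq O_\fp$. As $Q_j(D_ja)\in A_\fp^\times$, Proposition~\ref{prop:der}(a) shows that $B^J\otimes_AA_\fp$ is \'etale over $A_\fp[T]$ at the inverse image $\eta$ of $\fp O_\fp$. We have $g\in\eta$, so there is a height one prime $\fq\subseteq\eta$ containing $g$. By going down, $\fq\cap A_\fp[T]$ has height one. It contains the monic polynomial $g$, so it meets $A_\fp$ trivially. Hence $\fq$ defines a prime of the function field $F_j^J/E_j$ over a factor of $g$. This prime is unramified over $E_j(T)$, because $\fq\subseteq\eta$. Therefore $J$ contains the inertia group of any prime of $F_j$ above it.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{IT:criterion}]
\textsc{Sufficiency.}
A countable Hilbertian field is fully Hilbertian, and Lemma~\ref{lem:BP} covers uncountable fields of characteristic $0$. So let $K$ be uncountable of characteristic $p>0$. Let $f$ and $N$ be as in Lemma~\ref{lem:full}, and let $F$ be the splitting field of $f(T,Y)$ over $K(T)$. After a fractional linear change of $T$, we may assume that $F$ is unramified at infinity. Let $g_1,\dots,g_r$ be the monic irreducible polynomials over which it ramifies.

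Only a small set of $v\in\calV$ ramify in $N$. So we can choose distinct $v_1,\dots,v_r\in\calV$, unramified in $N$, and elements $a_1,\dots,a_r$, such that $(v_i,a_i)$ is as in Proposition~\ref{prop:inertia} for $g_i$. By (F3) there is $a\in K$, arbitrarily close to $a_i$ at $v_i$ for each $i$, such that $\phi_a$ is surjective and $f(a,Y)$ is separable of full degree.

The inertia groups of the $v_i$ lie in $\Gal(N)$. So, by (F2), $\phi_a(\Gal(N))$ contains an inertia group over each $g_i$. It is normal in $G$, hence contains $G_0$ by (F1). Since $f$ is absolutely irreducible, $G_0$ is transitive on the roots of $f(T,Y)$. Thus $f(a,Y)$ is irreducible over $N$, and Lemma~\ref{lem:full} applies.

\smallskip\noindent\textsc{Necessity.}
Let $R$ be Henselian. Then $\bar R$ is a Henselian local ring, and its residue field $k'$ is algebraic over $k$. Suppose that some non-constant $g$ has exactly $m<|K|$ prime divisors. By Lemma~\ref{lem:count}, $m\geq\max(\aleph_0,|k'|)$. Replace $g$ by a monic irreducible factor, which has at most $m$ prime divisors.

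Choose a prime number $\ell\neq\chr k$, and $c\in K$ such that $g(X)$ and $g(X+c)$ are coprime. The multiplicity of a root of $g$ is prime to $\ell$. Hence
\[
f(X,Y)=g(X+c)Y^\ell-g(X)
\]
is absolutely irreducible, and it is separable in $Y$.

Let $\Sigma\subseteq\calV$ consist of the prime divisors of $g$ and the finitely many poles of $c$ and of the coefficients of $g$. Let $\Gamma\leq K^\times$ be the group of elements that are units outside $\Sigma$. For $a\in H(f)$ we have $g(a)/g(a+c)\in\Gamma$. Indeed, for $v\notin\Sigma$, both $g(a)$ and $g(a+c)$ have value $\deg(g)\cdot\min(0,v(a))$.

The group $\Gamma/\bar R^\times$ embeds in $\bigoplus_\Sigma\bbZ$. By Hensel's lemma, $\bar R^\times/(\bar R^\times)^\ell\cong k'^\times/(k'^\times)^\ell$. Hence $|\Gamma/\Gamma^\ell|\leq m$. So the roots of the polynomials $f(a,Y)$, $a\in H(f)$, generate at most $m$ distinct extensions of $K$, and $K$ is not fully Hilbertian.
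\end{proof}

\begin{proof}[Proof of Corollary~\ref{IC:adic}]
Here $R$ need not be local. In case (b), apply Lemma~\ref{lem:count} and Theorem~\ref{IT:criterion} to $R_\fp$, with $\Theta$ a set of representatives of $R/\fp$.

In case (a), let $s\neq0$ lie in the given ideal, and let $\fm$ be a maximal ideal of height at least $2$. Then $s\in\fm$, by completeness. Let $\Theta$ be the set of sums $\sum_{i\geq0}b_is^i$, where the $b_i$ run over a fixed set of representatives of $R/\fm$. Two sums with different coefficients differ by a power of $s$ times a unit of $R_\fm$. So $|\Theta|=|R/\fm|^{\aleph_0}$. This is at least $|R|$, because $R$ embeds in $\prod_iR/\fm^i$. Now apply the same two results to $R_\fm$.
\end{proof}

\begin{example}\label{exa:Z}
The field $K=\Quot(\bbZ[[x]])$ has the cardinality of the continuum and is fully Hilbertian, yet it has countably many Hilbert sets with empty intersection. So the first assertion of Theorem~\ref{IT:complete} does not extend to the rings of Corollary~\ref{IC:adic}(a).

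Indeed, write $a\in K$ as $g/h$ with $g,h$ coprime in the factorial ring $\bbZ[[x]]$. A prime containing $g$ and $h$ is maximal, so it contains $x$. Thus $x^n=gh_1-g_1h$ for some $n\geq0$ and $g_1,h_1\in\bbZ[[x]]$. Choose $g_0,h_0\in\bbZ[x]$ congruent to $g_1,h_1$ modulo $x^{n+1}$, with $h_0\neq0$, and put $c=g_0/h_0$. Then $gh_0-g_0h$ is $x^n$ times a unit, so $x^{n+1}/(a-c)\in x\bbZ[[x]]$. By Hensel's lemma, $a$ is not in the Hilbert set of
\[
(X-c)(Y^2-Y)-x^{n+1}.
\]
There are only countably many pairs $(c,n)$.
\end{example}

\section{Failure of purely inseparable descent}

We prove Theorem~\ref{IT:example} by enlarging a countable ring $\aleph_1$ times, while controlling the new primes at each step. The limit construction in Lemma~\ref{lem:limit} is modeled on those used by Colbert and by Loepp and Michaelsen \cite{LM} to obtain uncountable Noetherian rings with countable spectrum. Here we let prescribed new primes appear.

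Let $k$ be a prime field and $q$ its characteristic exponent. Put $\ell=q$ if $q>1$, and $\ell=2$ if $q=1$. Let $C$ be the Henselization of $k[x]_{(x)}$, a countable discrete valuation ring. Then $S=C[[y]]$ is a Henselian regular local ring of dimension $2$. Let $\partial$ be the derivation of $S$ that acts as $d/dx$ on coefficients.

For a subfield $M\subseteq\Quot(S)$, let $\Sigma(M)$ be the set of height one primes of $S$ whose valuations are non-trivial on $M$. It is countable if $M$ is, and it does not change under algebraic extensions of $M$.

\begin{definition}
A countable field $M$ with $C[y]\subseteq M\subseteq\Quot(S)$ is \textbf{admissible} if it is separably closed in $\Quot(S)$, it is the quotient field of $M\cap S$, and, when $q>1$, it is stable under $\partial$.
\end{definition}

If a subfield of $\Quot(S)$ is the quotient field of its intersection with $S$, then so is each of its algebraic extensions inside $\Quot(S)$, because $S$ is normal. Stability under $\partial$ passes to separable algebraic extensions. In particular the separable closure $M_0$ of $k(x,y)$ in $\Quot(S)$ is admissible.

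\begin{lemma}\label{lem:limit}
Let $M$ be admissible and $\theta\in\{x,x^q\}$. Let $g\in(M\cap S)[X]$ be monic of degree $n$ and irreducible over $M$, with $g\equiv X^n\pmod y$. Then there is $u\in\theta+yS$, with $\partial u=\partial\theta$ if $q>1$, having the following property. For every $f\in(M\cap S)[X]$ not divisible by $g$, the element $f(u)$ lies in $M^\times S^\times$ and is coprime to $g(u)$ in $S$.
\end{lemma}

\begin{proof}
List these polynomials as $f_1,f_2,\dots$. We construct $u_m\in M\cap(\theta+yS)$ such that
\[
r_m=y\,f_1(u_m)\cdots f_m(u_m)
\]
is non-zero and coprime to $g(u_m)$. Start with $u_0=\theta$.

Given $u_m$, consider $z_e=u_m+(y^er_m)^q$ for $e>m$. Since $z_e\equiv u_m\pmod{r_m}$, the element $g(z_e)$ is coprime to $r_m$, and $f_i(z_e)\in f_i(u_m)(1+yS)$ for $i\leq m$. The ideal $(f_{m+1},g)$ of $S[X]$ contains a non-zero constant $\rho$. A common prime factor of $f_{m+1}(z_e)$ and $g(z_e)$ divides $\rho$ and does not divide $r_m$. Modulo each of these finitely many primes the $z_e$ are pairwise distinct, so at most $n$ of them are roots of $g$. Also $f_{m+1}(z_e)\neq0$ for almost all $e$. Hence we can take $u_{m+1}=z_e$ with $e$ large.

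Each $r_m$ divides $r_{m+1}$. So the $u_m$ converge $y$-adically to an element $u\in S$ with $u\equiv u_m\pmod{r_m}$ for all $m$. Then $f_m(u)\in f_m(u_m)(1+yS)$, and $g(u)$ is coprime to $r_m$. If $q>1$, then $\partial u_m=\partial\theta$ for all $m$, so $\partial u=\partial\theta$.
\end{proof}

\begin{lemma}\label{lem:step}
Let $M$ be admissible and let $g\in M[X]$ be monic, irreducible, and separable. If $q=1$, assume $g=X$. Then there is an admissible $M'\supseteq M$ with $\Sigma(M')\neq\Sigma(M)$ such that every $\fP\in\Sigma(M')\smallsetminus\Sigma(M)$ satisfies:
\begin{enumerate}
\item $g(z)\in\fP S_\fP$ for some $z\in M'\cap S_\fP$;
\item $y$ is not an $\ell$-th power in $k(\fP)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $g$ by $d^ng(X/d)$, with $n=\deg g$ and a suitable $d\in M^\times$, so that it satisfies the hypotheses of Lemma~\ref{lem:limit}. This does not affect (a), since $d$ is a unit at the primes outside $\Sigma(M)$.

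If $q=1$, put $\theta=x$. If $q>1$, let $g^\partial$ be obtained by applying $\partial$ to the coefficients of $g$. Since $g'\neq0$, we can choose $\theta\in\{x,x^q\}$ so that $f_0=g^\partial+(\partial\theta)g'$ is non-zero. This polynomial lies in $(M\cap S)[X]$ and has degree less than $n$.

Take $u$ from Lemma~\ref{lem:limit}, and let $M'$ be the separable closure of $M(u)$ in $\Quot(S)$. It is admissible. The element $g(u)\equiv\theta^n\pmod y$ is a non-zero non-unit, and it is coprime to every non-zero element of $M\cap S$. Every non-zero element of $M[u]$ is a power of $g(u)$ times an element of $M^\times S^\times$. Hence $\Sigma(M')\smallsetminus\Sigma(M)$ is the non-empty set of primes $\fP$ dividing $g(u)$. This proves (a).

If $q=1$, then $g(u)=u\in x+yS$. So $S/\fP=S/uS$ is a discrete valuation ring with uniformizer $y$, and (b) follows. Let $q>1$, and suppose that $z^q-y\in\fP S_\fP$ for some $z\in S_\fP$. The derivation $\partial/\partial y$ maps $z^q-y$ to $-1$, so this element generates $\fP S_\fP$. It is killed by $\partial$, so $\partial$ preserves $\fP S_\fP$. But $g(u)\in\fP$, whereas $\partial(g(u))=f_0(u)$ is coprime to $g(u)$. This contradiction proves (b).
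\end{proof}

\begin{proof}[Proof of Theorem~\ref{IT:example}]
Starting with $M_0$, construct admissible fields $M_\alpha$, $\alpha<\omega_1$, by applying Lemma~\ref{lem:step} at successor ordinals and taking unions at limit ordinals. If $q=1$, always use $g=X$. If $q>1$, the usual bookkeeping lets us arrange that every monic separable polynomial that is irreducible over
\[
K=\bigcup_{\alpha<\omega_1}M_\alpha
\]
is used at $\aleph_1$ steps. The chain is strictly increasing, so $|K|=\aleph_1$. Put $R=K\cap S$. This is a local ring with quotient field $K$. We have $R/yR=C$, so its maximal ideal is $(x,y)$.

That $R$ is Noetherian is a case of a theorem of Valabrega \cite{Valabrega}; we recall the argument. It suffices to show that every prime $\fp$ is finitely generated, and this is clear if $\fp=0$ or $y\in\fp$. Otherwise $\fp\cap yR=y\fp$, and the image of $\fp$ in $C$ is non-zero. Let $z\in\fp$ lift a generator of this image. Then $\fp=zR+y\fp$, so
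\[
\fp\subseteq K\cap\bigcap_i(zS+y^iS)=K\cap zS=zR.
\]
Thus $R$ is Noetherian, and hence regular of dimension $2$. It is Henselian because $S$ is Henselian and $K$ is separably closed in $\Quot(S)$. By Weissauer's theorem $K$ is Hilbertian.

A prime $\fP\in\Sigma(K)$ meets $R$ in a non-zero prime other than $(x,y)$, so it induces an element of $\calV$. Every element of $\calV$ arises in this way, since $R=K\cap S$ \cite[Theorem~12.3]{Matsumura}. Each $\fP\in\Sigma(K)\smallsetminus\Sigma(M_0)$ first appears at a successor step. By Lemma~\ref{lem:step}(b), the valuation it induces is not a prime divisor of $X^\ell-y$. So this polynomial has only countably many prime divisors, and by Theorem~\ref{IT:criterion} the field $K$ is not fully Hilbertian.

Finally let $q>1$, and let $g\in K[X]$ be monic, irreducible, and separable. If $g$ is used at step $\alpha$, then by Lemma~\ref{lem:step}(a) it has a prime divisor that is trivial on $M_\alpha$ and non-trivial on $M_{\alpha+1}$. So $g$ has $\aleph_1$ prime divisors. By Lemma~\ref{lem:BP}, $K_{ins}$ is fully Hilbertian.
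\end{proof}

\begin{remark}
Excellence does not make the hypothesis of Theorem~\ref{IT:criterion} automatic. In every dimension $d\geq2$ there is an uncountable excellent regular local ring with countable spectrum \cite{LM}. Its Henselization has the same properties. By Theorem~\ref{IT:criterion}, the quotient field of the Henselization is not fully Hilbertian.
\end{remark}

\end{document}
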